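\documentclass[pre,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Threshold and saturation law of quasi-reversible parametric waves in a random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex flow raises the threshold of parametric surface waves and changes their saturation exponent from 1/4 to 1/2. We derive both effects, with no adjustable coefficient, from the parametrically driven nonlinear Schr\"odinger equation with random advection. For a weak flow we prove that the threshold is sharp and that one explicit law gives all time-averaged moments of the amplitude, with a relative error that vanishes uniformly down to onset. For flows with many independent modes, the mean amplitude passes through the exponents 1, 1/2 and 1/4. When scattering is as strong as damping, we prove that such flows reduce the dynamics to three ordinary differential equations, whose bifurcation curve is obtained in closed form.
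\end{abstract}

\maketitle

Instabilities in the laboratory develop in a fluctuating environment. When the fluctuations act multiplicatively, the onset can stay sharp while its position and its critical exponent change~\cite{Lefever,Schenzle}. The best understood example is on-off intermittency in systems with few degrees of freedom, where all moments of the order parameter grow linearly above onset~\cite{Baxendale,Aumaitre}. Weakly damped parametric waves are especially sensitive, because at resonance their amplitude equation has no cubic term and the saturation exponent is 1/4~\cite{Coullet}. Their response to phase noise~\cite{Petrelis} and, within a diagrammatic theory, to static disorder~\cite{Zakharov} has been studied. For Faraday waves on mercury, Falc\'on and Fauve~\cite{Falcon} found that a vortex flow raises the threshold and changes the exponent to 1/2. They suggested random detuning and an effective viscosity as causes. Recently, Clerc, Falc\'on and Rojas~\cite{CFR} attributed both effects to the It\^o drift of a noisy quintic amplitude equation. The coefficients of that drift, including their signs, were taken from the data. Moreover, a drift alone does not fix the bifurcation curve. If the cubic coefficient and the fluctuations of the growth rate are both proportional to a small noise intensity $\Delta$, the cubic term dominates only within a distance $\Delta^2$ of onset, while intermittency extends to a distance $\Delta$. The mean amplitude then has no range with exponent 1/2.

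Here we obtain the bifurcation curve from the full stochastic wave equation. Our first result concerns weak flows with general statistics. It gives the threshold, the induced cubic coefficient and all moments of the amplitude, uniformly from the intermittent to the quintic regime. Our second result concerns flows that shift the threshold by a finite fraction, as in the experiment. To our knowledge, neither was available for this model. The proofs adapt ideas from stochastic adiabatic reduction~\cite{Drolet}, perturbed test functions and averaging~\cite{Kushner}, and the self-averaging of transport noise spread over many modes~\cite{Galeati}.

We describe the wave envelope in an interval or a rectangle by
\begin{align}
\partial_t\psi={}&-(\mu+i\nu)\psi+\gamma\bar\psi-i\nabla^2\psi\nonumber\\
&-i|\psi|^2\psi+\sigma G(t)\psi,\label{model}\\
G={}&-{\bf u}\cdot\nabla-\tfrac12(\nabla\cdot{\bf u})-iV.\nonumber
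\end{align}
This is the model of Ref.~\cite{CFR} after $\psi\to i\psi$, with the stochastic term made explicit. Here $\mu>0$ is the damping, $\gamma$ the forcing, $\sigma{\bf u}$ the flow, and $\sigma V$ a frequency fluctuation of zero mean. The walls are mirrors: $\psi$, $V$ and the tangential velocity extend evenly across them, and the normal velocity extends oddly.

The real fields $({\bf u},V)$ are stationary and piecewise continuous in time. They and each of their spatial derivatives obey deterministic bounds. They are also exponentially mixing: if $\mathcal F_t$ is their history up to time $t$, and $h$ depends only on times after $t+t'$, then $|\E[h|\mathcal F_t]-\E h|\le Ce^{-t'/t_c}\sup|h|$. Steady flows and flows driven by a finite irreducible Markov chain are examples.

Let $\langle\phi|\chi\rangle$ be the spatial average of $\bar\phi\chi$, $(\phi,\chi)$ its real part, and $\|\cdot\|$ the associated norm. Let $e_n$ be the normalized cosine modes, with wave numbers $k_n$. We take $\nu=k^2+\sigma^2\nu_2$, where $k^2=k_0^2$ is a simple eigenvalue of $-\nabla^2$. The choice $\nu_2=0$ means that the forcing is tuned before the flow is switched on. We write $H=-\nabla^2-k^2$, with eigenvalues $\omega_n=k_n^2-k^2$, and $\Gamma=\gamma-\mu$. Since $G$ is anti-Hermitian, the amplitude $a=\|\psi\|$ obeys exactly
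\begin{equation}
\frac{d}{dt}\ln a=\Gamma-2\gamma\frac{\|\im\psi\|^2}{a^2}.\label{exact}
\end{equation}
Hence no flow can lower the threshold below $\mu$. Also, $\im\psi/a$ is of order $\sigma$ near onset, so the fluctuations of the growth rate have intensity $\sigma^4$ and not $\sigma^2$. This leaves room for the exponent 1/2.

The coefficients of the bifurcation are linear response functions. Let $\mathcal L_\gamma\phi=iH\phi-2i\gamma\im\phi$, $\Pi\phi=\phi-(e_0,\phi)e_0$, and
\[
\mathcal R[h](t)=\int_0^\infty e^{t'\mathcal L_\mu}\Pi h(t-t')\,dt',
\]
which converges, as shown below. We define
\begin{align*}
\phi_1&=\mathcal R[Ge_0],&\phi_2&=\mathcal R[G\phi_1-i\nu_2e_0],\\
\chi_0&=\mathcal R[-ie_0^3],&\chi_1&=\mathcal R[G\chi_0-ie_0^2(2\phi_1+\bar\phi_1)].
\end{align*}
In particular $\re\chi_0=H^{-1}\Pi e_0^3$ and $\im\chi_0=-ge_0/2\mu$, where $g=\|e_0^2\|^2$. With $\alpha(t)=2\mu\|\im\phi_1\|^2$ and
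\[
\beta(t)=4\mu[(\im\phi_1,\im\chi_1)+(\im\phi_2,\im\chi_0)],
\]
the coefficients are
\begin{align}
\alpha&=\E\alpha(t),\qquad \beta=\E\beta(t),\qquad c=g^2/2\mu,\nonumber\\
S&=\int_0^\infty{\rm Cov}[\alpha(0),\alpha(t)]\,dt.\label{coef}
\end{align}

We can now state the first result. {\it Fix $\mu$, $\nu_2$, the container and the statistics of $({\bf u},V)$, and let $\sigma>0$ and $|\Gamma|$ be small. Let $\psi(0)=z(e_0+w)$, with $z\neq0$ real, $(e_0,w)=0$, and $|z|$ and $\|w\|_{H^2}$ below a constant independent of $\sigma$ and $\Gamma$. Denote by $\langle\cdot\rangle$ any limit point of the time average over $[0,T]$ as $T\to\infty$. There is a threshold
\begin{equation}
\gamma_c=\mu+\alpha\sigma^2+O(\sigma^3)\label{thr}
\end{equation}
such that, with $\epsilon=\gamma-\gamma_c$, the following holds almost surely.

(i) If $S>0$ and $\epsilon>0$, then for each $p>0$
\begin{align}
\langle a^p\rangle&=[1+o(1)]\int_0^\infty a^p\,\mathcal P(a)\,da,\label{law}\\
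\mathcal P(a)&\propto a^{\epsilon/(S\sigma^4)-1}\exp\left(-\frac{2\beta\sigma^2a^2+ca^4}{4S\sigma^4}\right),\nonumber
\end{align}
where $\mathcal P$ is normalized. The error $o(1)$ vanishes as $(\sigma,\epsilon)\to0$, whatever their ratio.

(ii) If $S>0$ and $\epsilon\le0$, then $\langle a^p\rangle=0$. For $\epsilon<0$ the waves decay exponentially.

(iii) If the flow is steady, $\beta>0$ and $\epsilon>0$, then $\beta\sigma^2a^2+ca^4=[1+o(1)]\epsilon$ at long times.}

The proof shows that $z$ keeps its sign and $w$ becomes uniformly small. Thus the local Fourier amplitude measured in Refs.~\cite{Falcon,CFR} is proportional to $\langle a\rangle[|e_0|+o(1)]$. Densities of the form $\mathcal P$ are classical for scalar equations with white noise~\cite{Schenzle}. For $\beta>0$, this one contains two scales, $\epsilon_1=S\sigma^4$ and $\epsilon_2=\beta^2\sigma^4/c$. When $\epsilon\gg\epsilon_1$, Laplace's method concentrates it at $\beta\sigma^2a^2+ca^4=\epsilon$. When $\epsilon\ll\epsilon_1$, its normalization is dominated by small $a$. If the two scales are well separated, then
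\begin{equation}
\langle a\rangle\simeq
\begin{cases}
\sqrt{\pi/(2\beta S)}\;\epsilon/\sigma^3,&\epsilon\ll\epsilon_1,\\
[\epsilon/(\beta\sigma^2)]^{1/2},&\epsilon_1\ll\epsilon\ll\epsilon_2,\\
(\epsilon/c)^{1/4},&\epsilon_2\ll\epsilon.
\end{cases}\label{three}
\end{equation}

To prove (i)--(iii), we first eliminate the damped modes. Below, $C$ and $\kappa$ are positive constants independent of $\sigma$ and $\Gamma$. Write $\psi=z(e_0+w)$ at all times, $N=a^2$ and $X=\ln a$. Equation~(\ref{model}) becomes
\begin{align}
\dot X&=\Gamma-\Theta(w),\qquad\Theta(w)=\frac{2\gamma\|\im w\|^2}{1+\|w\|^2},\nonumber\\
\dot w&=\mathcal L_\gamma w+F-(e_0,F)(e_0+w),\label{shape}\\
F&=\left(\sigma G-i\sigma^2\nu_2-iN\frac{|e_0+w|^2}{1+\|w\|^2}\right)(e_0+w).\nonumber
\end{align}
For $w=\sum(p_n+iq_n)e_n$, with $p_0=0$, we use the norm
\[
|w|_*^2=\sum_n(1+k_n^2)^2\left[p_n^2+q_n^2-2\delta p_nq_n/\omega_n\right],
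\]
omitting the last term for $n=0$. Under $\mathcal L_\gamma$ the bracket changes at the rate $-4\gamma q_n^2+2\delta(q_n^2-p_n^2+2\gamma p_nq_n/\omega_n)$. Since $\inf_{n\ne0}|\omega_n|>0$, a small $\delta>0$ makes this norm equivalent to that of $H^2$ and exponentially decreasing. The same holds in every Sobolev space, so $\phi_j$ and $\chi_j$ are smooth and bounded.

The operator $G$ changes $|w|_*^2$ at a rate at most $C|w|_*^2$. Indeed, it is anti-Hermitian, $[\nabla^2,G]$ is of second order, and the factor $1/\omega_n$ gains two derivatives. The other terms of Eq.~(\ref{shape}) are Lipschitz on the unit ball of the algebra $H^2$, with constant $O(\sigma+N)$. Therefore, if $w$ solves Eq.~(\ref{shape}) and $\tilde w$ solves it up to a residual $h$, both in that ball and with the same small $N(t)$,
\begin{equation}
\frac{d}{dt}|w-\tilde w|_*\le-\kappa|w-\tilde w|_*+|h|_*.\label{contract}
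\end{equation}
The choice $\tilde w=0$ has residual $O(\sigma+N)$. Hence a small ball $|w|_*\le r_0$ is invariant as long as $N\le N_0$, where $\sigma,N_0\ll r_0$.

Consider first $N=0$. By Eq.~(\ref{contract}), solutions started from $w=0$ in the remote past converge to a stationary process $w_0(t)=O(\sigma)$. It lies within $C\sigma e^{-\kappa t'}$ of a function of the noise on $[t-t',t]$, and it is Lipschitz in $\gamma$ with constant $O(\sigma)$. The same inequality gives
\[
w_0=\sigma\phi_1+\sigma^2\phi_2+O(\sigma^3+\sigma|\Gamma|).
\]
The linear growth rate $\Lambda=\Gamma-\E\Theta(w_0)$ thus increases with $\gamma$ with slope $1+O(\sigma^2)$. Its zero defines $\gamma_c$. This proves Eq.~(\ref{thr}) and gives $\Lambda=\epsilon[1+O(\sigma^2)]$.

For $N>0$ we take $\tilde w=w_0+N(\chi_0+\sigma\chi_1)$ and put $D=|w-\tilde w|_*$. The definitions of $\chi_0$ and $\chi_1$ cancel the terms of order $N$ and $\sigma N$ in the residual. What remains is $O(|\dot N|+J)$, where
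\[
J=N(|\Gamma|+\sigma^2+N).
\]
Since $|\dot N|\le C(J+ND^2)$, Eq.~(\ref{contract}) yields $\dot D\le-\kappa D/2+CJ$. For small $r_0$ we also have $|\dot J|\le\kappa J/4$. It follows that $D\le CJ+D(0)e^{-\kappa t/2}$. Using $|\Theta(w)-\Theta(\tilde w)|\le C(\sigma+N+D)D$ and expanding $\Theta(\tilde w)$ about $w_0$, we obtain the amplitude equation
\begin{align}
\dot X&=\Lambda-\sigma^2\beta N-cN^2+\sigma^2\xi-\sigma bN+r,\label{amp}\\
|r|&\le C(\sigma+N)J+CD(0)e^{-\kappa t/2}.\nonumber
\end{align}
Its two noises are
\begin{align*}
\xi&=\sigma^{-2}[\E\Theta(w_0)-\Theta(w_0)],\\
b&=-2g(e_0,\im\phi_1)+\sigma[\beta(t)-\beta].
\end{align*}
Both are uniformly bounded and have zero mean; for $b$ this uses $\E V=0$.

Equation~(\ref{amp}) implies $\dot X\le C(|\Gamma|+\sigma^2)-cN^2/4$, up to a transient whose integral is $O(r_0)$. We choose $r_0$, then $N_0$, and then $\sigma$ and $|\Gamma|$ small. A solution with $N(0)\le N_0/2$ then never reaches $N_0$. Hence it is global, the estimates above hold at all times, and eventually $N\le C(\sigma+|\Gamma|^{1/2})$.

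Next we average Eq.~(\ref{amp}). For $h=\xi$ or $b$, mixing and the fading memory of $w_0$, $\phi_j$ and $\chi_j$ make $\E[h(t+t')|\mathcal F_t]$ decay exponentially in $t'$, uniformly. So
\[
\hat h(t)=\int_0^\infty\E[h(t+t')|\mathcal F_t]\,dt'
\]
is uniformly bounded. This is also true for $h=\eta\equiv\xi\hat\xi-S_\sigma$, where $S_\sigma=\E\xi\hat\xi$, because $\E[\xi(t)\xi(t+t')|\mathcal F_0]$ minus its mean is exponentially small both in $t$ and in $t'$. Dominated convergence gives $S_\sigma\to S$.

Let $Y(t)$ be bounded, Lipschitz and determined by $\mathcal F_t$. Then $\hat hY+\int_0^t(hY-\hat h\dot Y)dt'$ is a martingale with bounded increments over unit times, so it is $o(t)$ almost surely. Thus $\langle hY\rangle=\langle\hat h\dot Y\rangle$. For a function $\varphi(X)$ that is bounded on $X\le0$ together with its first two derivatives, this rule gives
\begin{align*}
\sigma\langle bN\varphi\rangle={}&\sigma\langle\hat bN(2\varphi+\varphi')\dot X\rangle,\\
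\sigma^2\langle\xi\varphi\rangle={}&\sigma^4S_\sigma\langle\varphi'\rangle+\sigma^4\langle\hat\eta\varphi''\dot X\rangle\\
&+\sigma^2\langle\hat\xi\varphi'(\dot X-\sigma^2\xi)\rangle.
\end{align*}
Here $|\dot X-\sigma^2\xi|\le C(|\Lambda|+\sigma N+N^2)$, apart from the transient.

If $\varphi$ is integrable at $X=-\infty$, then $\langle\varphi\dot X\rangle=0$. For $\Lambda>0$ this also holds for $\varphi=1$. Indeed, below some level of $X$ one has $\dot X\ge\Lambda/2+\sigma^2\xi$ up to the transient. Integrating from the last passage through that level, and using $\int_0^T\xi\,dt=o(T)$, gives $X(T)\ge-o(T)$.

We now rescale with
\[
\ell^2=|\Lambda|+\sigma^4,\quad y=a/\sqrt\ell,\quad\lambda=\Lambda/\ell^2,\quad s=\sigma^2/\ell,
\]
so that $|\lambda|+s^2=1$ and $J\le C\ell^2(y^2+y^4)$. Let $\varrho$ be any limit of the distribution of $y$ over $[0,T]$. Inserting the two identities and Eq.~(\ref{amp}) into $\langle\varphi\dot X\rangle=0$, we find
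\begin{align}
\Big|\int\mathcal D\varphi\,d\varrho\Big|\le\vartheta\int\big[&(y^2+y^4)|\varphi|\nonumber\\
&+(1+y^4)(|\varphi'|+|\varphi''|)\big]d\varrho,\label{FP}
\end{align}
where $\varphi'=y\partial_y\varphi$ and
\[
\mathcal D\varphi=(\lambda-s\beta y^2-cy^4)\varphi+s^2S\varphi'.
\]
The number $\vartheta$ is deterministic, independent of $\varphi$, and vanishes with $(\sigma,\Gamma)$. A countable dense family of test functions suffices, so the exceptional event does not depend on $\varphi$. The weight of $|\varphi|$ vanishes at $y=0$ because $\Lambda$ was kept exact. This is what makes the error relative, arbitrarily close to onset.

To deduce (i), let $m_p=\int y^pd\varrho$. The choices $\varphi=1$ and $\varphi=y^p$ give
\begin{align}
\lambda&=s\beta m_2+cm_4+o(m_2+m_4),\label{sum}\\
(\lambda+ps^2S)m_p&=s\beta m_{p+2}+cm_{p+4}+o(m_p+m_{p+4}).\nonumber
\end{align}
By the first relation the moments are nonzero. In the second, $\lambda+ps^2S\ge\min(1,pS)$ and $m_{p+2}^2\le m_pm_{p+4}$, so $m_{p+4}/m_p$ is bounded above and away from zero. Since $\ln m_p$ is convex in $p$, the same is true of $m_p/m_1$ for each $p>0$.

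Any sequence $(\sigma,\epsilon)\to0$ therefore has a subsequence along which $(\lambda,s)$ converges and $\varrho/m_1$ converges on $y>0$, with all its positive moments, to a measure $\varrho_*$ of first moment one. By Eq.~(\ref{FP}), $\int\mathcal D\varphi\,d\varrho_*=0$ for compactly supported $\varphi$. This first-order equation determines $\varrho_*$. For $s>0$ it is
\[
d\varrho_*\propto y^{\lambda/(s^2S)-1}e^{-(2s\beta y^2+cy^4)/(4s^2S)}\,dy,
\]
and for $s=0$ it is a point mass at $cy^4=1$. Equation~(\ref{sum}) gives $\lambda/m_1\to\int(s\beta y^2+cy^4)d\varrho_*$. This limit is positive for $s=0$, and for $s>0$ by integration by parts, even when $\lambda\to0$. Hence $m_p/\lambda$ has a positive limit that depends only on the limit of $(\lambda,s)$. The density $\mathcal P$ satisfies Eq.~(\ref{FP}) with $\vartheta=0$ and $\epsilon$ in place of $\Lambda$, so its rescaled moments have the same limit. This proves (i).

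For (ii), where $\lambda\le0$, take $\varphi=\delta_1+e^{-By^2}$. There is $s_0>0$ such that $|\lambda|+s\beta y^2+cy^4\ge(1+y^4)/C$ for $s\le s_0$. For $s\ge s_0$, the choice $2s_0^2SB=|\beta|+2$ gives
\[
-\mathcal D\varphi\ge2y^2e^{-By^2}+\delta_1(cy^4-|\beta|y^2).
\]
With $\delta_1>0$ small, $-\mathcal D\varphi\ge(y^2+y^4)/C$ in both cases. We apply Eq.~(\ref{FP}) to $y^p\varphi$ and let $p\to0$. The result is $m_2+m_4\le C\vartheta(m_2+m_4)$, so the moments vanish. Equation~(\ref{amp}) then gives $X(T)/T\to\Lambda$.

For (iii), a steady flow has $\xi=b=0$ and, at long times, $r=o(\Lambda+\sigma^2\beta N+cN^2)$. The claim follows from the sign of $\dot X$ in Eq.~(\ref{amp}).

We now evaluate the coefficients. For pure phase noise, ${\bf u}=0$, $V$ is uniform and $\nu_2=0$. Then $\phi_1\propto ie_0$, $\phi_2=0$ and $(e_0,\im\chi_1)=0$, so $\beta=0$. Phase noise thus raises the threshold, as observed~\cite{Petrelis}, but gives the mean amplitude no range with exponent 1/2.

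From here on $V=0$. Put $f=Ge_0$ and $\phi_1=P+iQ$. Then $f_0=0$, and the other components obey
\begin{equation}
\dot P_n=-\omega_nQ_n+f_n,\qquad\dot Q_n=\omega_nP_n-2\mu Q_n.\label{PQ}
\end{equation}
The response of $Q_n$ to $f_n$ is $h_n(\omega)=\omega_n/(\omega_n^2-\omega^2+2i\mu\omega)$. If $F_n$ is the spectral measure of $f_n$, including its mean, then
\begin{align}
\alpha&=2\mu\sum_{n\ne0}\int|h_n|^2dF_n,\nonumber\\
\Omega&\equiv\E(f,Q)=\sum_{n\ne0}\int\re h_n\,dF_n.\label{spectral}
\end{align}
Thus $\alpha>0$ unless $f$ vanishes. The quantity $\sigma^2\Omega$ is the detuning induced by the flow. The equation for $\phi_2$ gives $2\mu\E(e_0,\im\phi_2)=-\Omega-\nu_2$, whence
\begin{equation}
\beta=g(\Omega+\nu_2)/\mu+\beta',\label{beta}
\end{equation}
with $\beta'=4\mu\E(Q,\im\chi_1)$. Writing $\chi=\re\chi_0$, stationarity of $\E(\phi_1,\chi_1)$ gives
\begin{align}
\beta'=\E\big[&(f,\mathcal R[G\chi+e_0^2Q-3ie_0^2P])\nonumber\\
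&+(P,G\chi)-2(P,e_0^2Q)\big].\label{betap}
\end{align}
Two terms $\pm g\Omega/2\mu$ have cancelled here, because $\re\mathcal R[-if]=Q$.

As a concrete flow we take ${\bf u}=M^{-1/2}\sum_{j=1}^Mv_j(t){\bf u}_j$. The $v_j=\pm1$ are independent telegraph signals with correlation $e^{-\zeta|t|}$, and each ${\bf u}_j$ is a cellular mode of unit rms speed with its own wave vector ${\bf K}$. In one dimension, $u_j=\sqrt2\sin Kx$ with $K\ne k$, $e_0=\sqrt2\cos kx$, and $g=3/2$. In two dimensions, ${\bf u}_j$ has stream function $(2/K)\sin K_1x_1\sin K_2x_2$, $e_0$ is a product of two nonconstant cosines, and $g=9/4$. We take the squared aspect ratio irrational, so that the $\omega_n$ are distinct. The wave vectors ${\bf K}$ fill a fixed bounded region in which each component is bounded away from zero. The number $M$ grows with the container, while $k$ and the aspect ratio tend to positive limits.

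For any stationary $h$ determined by the past, $\E[v_j\mathcal Rh]=(\zeta-\mathcal L_\mu)^{-1}\Pi\E[v_jh]$. Since $\alpha=\E(f,P)$ by Eq.~(\ref{PQ}), we obtain $\alpha=\sum\alpha_n$ and
\begin{equation}
\alpha_n=\frac{(\zeta+2\mu)\E f_n^2}{\omega_n^2+\varpi^2},\qquad
\Omega=\sum_n\frac{\omega_n\E f_n^2}{\omega_n^2+\varpi^2},\label{tele}
\end{equation}
where $\varpi^2=\zeta(\zeta+2\mu)$.

The sign of $\Omega$ can be read off. In one dimension, a flow mode drives the two waves with $\omega_\pm=K^2\pm2kK$, with weights $\omega_\pm^2/(8MK^2)$. The function $\omega^3/(\omega^2+\varpi^2)$ is odd and increasing, and $\omega_++\omega_->0$. Hence every mode contributes positively to $\Omega$.

In two dimensions, a flow mode drives the four waves ${\bf k}+(\pm K_1,\pm K_2)$, with weights $k^2\sin^2\theta/(4M)$. Here $\theta$ is the angle between ${\bf k}$ and $(\pm K_1,\pm K_2)$. A weight is doubled when a component of the sum vanishes, which is negligible for large $M$. If the wave vectors fill an annulus, $\Omega$ tends to the average over $K$ of
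\[
\re\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{k^2\sin^2\theta}{K^2+2kK\cos\theta+i\varpi}
=\frac{|Z|^2}{2(1+|Z|^2)},
\]
where $Z+1/Z=(K^2+i\varpi)/(kK)$ and $|Z|<1$. Indeed, the integral equals $kZ/2K$, and $(1+|Z|^{-2})\re Z=K/k$. So $\Omega>0$ for an isotropic flow, and this persists when thin strips along the axes are removed. For slow flows with $K<2k$, the value is $1/4$.

In the quasi-reversible limit $\mu\to0$, the term $\beta'$ stays bounded. For the first two terms of Eq.~(\ref{betap}) this follows from $\|(\zeta-\mathcal L_\mu)^{-1}\|\le1/\zeta$. For the third, stationarity of $\E(P_nP_m-Q_nQ_m)$ gives
\begin{multline*}
(\omega_n+\omega_m)\E(P_nQ_m+P_mQ_n)\\
=\E(f_nP_m+f_mP_n+4\mu Q_nQ_m),
\end{multline*}
whose right side is bounded. Only waves driven by a common flow mode contribute. For these, $\omega_n+\omega_m\ne0$, by the formulas above and the irrationality assumption. Hence $\mu\beta\to g(\Omega+\nu_2)$.

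To find $S$, we split the covariance in Eq.~(\ref{coef}) into pair products and a fourth cumulant. The response kernels are bounded by $Ce^{-\mu t}$ and the fourth cumulant of $v_j$ is integrable, so the cumulant part is $O(1)$. By Parseval's identity the rest is
\[
4\mu^2\sum_{n,m}(\E f_nf_m)^2\int\frac{d\omega}{2\pi}\,|h_nh_m|^2\frac{4\zeta^2}{(\zeta^2+\omega^2)^2}.
\]
Distinct waves in this sum have $\omega_n^2\ne\omega_m^2$, so only the terms $n=m$ diverge. Using $\int|h_n|^4d\omega/2\pi\simeq1/(32\mu^3)$, we get $2\mu S\to\sum\alpha_n^2>0$. For $\nu_2=0$, therefore,
\begin{equation}
\frac{\epsilon_2}{\epsilon_1}\to\frac{4\Omega^2}{\sum_n\alpha_n^2}\ge{\rm const}\times M,\label{window}
\end{equation}
since each wave is driven by at most four flow modes and $\alpha_n=O(1/M)$. At weak damping these flows thus have $\beta>0$, and the exponent 1/2 in Eq.~(\ref{three}) holds over a factor of order $M$ in $\epsilon$.

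We now turn to scattering as strong as the damping. Set $\mu=\sigma^2\mu_0$, $\gamma=\sigma^2\gamma_0$, $\psi=\sigma\Psi$ and $\tau=\sigma^2t$. Let $A=\langle e_0|\Psi\rangle$, and let $N$ now denote $\|\Psi\|^2$. In two dimensions, let $\Xi$ project on the modes other than $e_0$ that share one wave vector component with it. In one dimension, $\Xi=0$.

Our second result is the following. {\it Take the cellular flow above, any $\mu_0,\gamma_0,T>0$, and any $\Psi(0)\in H^2$ with $\Xi\Psi(0)=0$. Let $(A_*,N_*)$ be the solution of
\begin{align}
\partial_\tau A={}&-(\mu_0+\alpha)A+\gamma_0\bar A\nonumber\\
&-i\left[\Omega+\nu_2+2N+(g-2)|A|^2\right]A,\label{ode}\\
\partial_\tau N={}&-2\mu_0N+2\gamma_0\re A^2\nonumber
\end{align}
with the same initial values as $(A,N)$, where $\alpha$ and $\Omega$ are given by Eq.~(\ref{tele}) at $\mu=0$. Then
\begin{equation}
\limsup_{\sigma\to0}\,\sup_{\tau\le T}\E\left(|A-A_*|+|N-N_*|\right)\le\frac{C_T}{\sqrt M},\label{conv}
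\end{equation}
where $C_T$ is independent of $M$ and depends on $\Psi(0)$ only through $N(0)$.}

The steady states of Eq.~(\ref{ode}) have $N=(1+\alpha/\mu_0)|A|^2$, so a finite fraction of the wave action is scattered. In the original units, the pattern amplitude $a_0=\sigma|A|$ lies on the curve
\begin{align}
\gamma^2={}&(\mu+\sigma^2\alpha)^2\nonumber\\
&+\left[\sigma^2(\Omega+\nu_2)+\left(g+\frac{2\sigma^2\alpha}{\mu}\right)a_0^2\right]^2.\label{curve}
\end{align}
The threshold is the value at $a_0=0$. The exponent is exactly 1/2 for $\Omega+\nu_2>0$ and 1/4 for $\Omega+\nu_2=0$. In both cases the branch is stable near onset, since the pitchfork is supercritical and the other eigenvalues are $-2(\mu_0+\alpha)$ and $-2\mu_0$. For $\Omega+\nu_2<0$ it is subcritical. Expanding Eq.~(\ref{curve}) for $\sigma^2\ll\mu$ recovers $c$ and the leading term of Eq.~(\ref{beta}).

To prove Eq.~(\ref{conv}), write the generator of the Markov process $(\Psi,v)$ as $\mathcal A=\mathcal A_0+\sigma\mathcal A_1+\sigma^2\mathcal A_2$. Here $\mathcal A_0$ contains the free motion $\dot\Psi=iH\Psi$ and the flips of the $v_j$, $\mathcal A_1$ contains advection, and $\mathcal A_2$ contains the rest. For an operator $W$ linear in $v$, put
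\[
\mathcal TW=\int_0^\infty e^{-\zeta t}e^{-iHt}We^{iHt}dt,
\]
so that $\mathcal A_0\langle\Psi|\mathcal TW\,\Psi\rangle=-\langle\Psi|W\Psi\rangle$.

We first need bounds. Equation~(\ref{exact}) gives $N\le N(0)e^{2\gamma_0T}$. Let $U=1+\|\nabla\Psi\|^2$ and
\[
\mathcal E=\langle\Psi|[H-i\sigma G+i\sigma\zeta\,\mathcal TG]\Psi\rangle-\tfrac12\sigma^2\|\Psi^2\|^2.
\]
Without the term $\mathcal TG$, this is the Hamiltonian between flips. That term cancels the mean effect of the flips. The operators $G$ and $\mathcal TG$ lose one derivative, and the Gagliardo--Nirenberg inequalities give $\|\Psi^2\|^2+\|\Psi^3\|\le CU$. Hence, for small $\sigma$, $\mathcal E$ plus a constant is comparable to $U$, and $\mathcal{AE}\le C\sigma^2U(1+\sigma\sqrt U)$. Solutions are global in $H^2$, by the energy bound between flips and the Brezis--Gallouet argument~\cite{Brezis}. We stop the process when $U$ reaches a large value $U_0$. By Gronwall's inequality, this happens before $\tau=T$ with probability $O(1/U_0)$. The constants in this paragraph may depend on $M$ and $\Psi(0)$.

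Before stopping, any polynomial in $(\Psi,\bar\Psi,v)$ that is continuous on $H^{1/2}$ can be replaced, in integrals over $\tau$, by its average over $v$ and over the free motion. Indeed, on $U\le U_0$ the polynomial and its average are uniformly approximated by finitely many modes. Each monomial $\Phi$ is an eigenfunction of $\mathcal A_0$. If its eigenvalue is nonzero, $\Phi$ is a multiple of $\mathcal A\Phi$ up to $O(\sigma)$, so $\E|\int_0^t\Phi\,dt'|=O(1+\sqrt t+\sigma t)$. After multiplication by $\sigma^2$ this vanishes for $t\le T/\sigma^2$. For instance, the forcing term $\re\sum\Psi_n^2$ averages to $\re A^2$, which gives the equation for $N$.

For $A$ we use the corrected variable
\[
A-\sigma\langle f|(\zeta-iH)^{-1}\Psi\rangle,
\]
which has no drift of order $\sigma$. Advection contributes $-\langle f|(\zeta-iH)^{-1}G\Psi\rangle$ to its drift in $\tau$. This averages to
\[
-A\sum_n\frac{\E f_n^2}{\zeta-i\omega_n}=-(\alpha+i\Omega)A.
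\]
Write $G=\sum v_jG_j$. The martingale part has quadratic variation $2\zeta\sum_j|\langle G_je_0|(\zeta-iH)^{-1}\Psi\rangle|^2$ per unit $\tau$. This is $O(N/M)$, again because each wave is driven by at most four flow modes.

To average the cubic term, we expand $\Psi$ in plane waves with coefficients $c_{\bf q}$. By irrationality, the resonance conditions hold separately in each direction~\cite{Staffilani}. There, $q'-q''+q'''=q$ and $q'^2-q''^2+q'''^2=q^2$ force $q'=q$ or $q'''=q$. The resonant part at ${\bf k}$ is thus $(2N-|c_{\bf k}|^2)c_{\bf k}$ plus, in two dimensions, a sum over rectangles parallel to the axes with a vertex at ${\bf k}$. The rectangle of the pattern itself gives $2|c_{\bf k}|^2c_{\bf k}$. Every other one has two factors from $\Xi\Psi$. With $R=\|\Xi\Psi\|^2$, the Cauchy--Schwarz inequality shows that $\langle e_0||\Psi|^2\Psi\rangle$ averages to
\[
[2N+(g-2)|A|^2]A+O(\sqrt NR).
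\]

It remains to bound $R$ in two dimensions. The resonant cubic terms conserve the action in each row and each column of modes. Their contribution to $\partial_\tau R$ is therefore $-2$ times their contribution to $\partial_\tau|A|^2$, which is $O(NR)$. The forcing averages to zero. After adding $\sigma\langle\Psi|\mathcal T[\Xi,G]\,\Psi\rangle$ to $R$, the averaged contribution of advection is
\[
\sum_{j,n,m}\frac{2\zeta\,(e_n,G_je_m)^2}{\zeta^2+(\omega_n-\omega_m)^2}(\Xi_m-\Xi_n)|\Psi_n|^2,
\]
where $\Xi_n\in\{0,1\}$ are the diagonal entries of $\Xi$. If $\Xi_m=1$, one component of the wave vector of $e_m$ is fixed. The matrix element grows at most linearly with the other component. The difference $|\omega_n-\omega_m|$ grows at least linearly, since $K_1$ and $K_2$ are bounded below. Each fraction is thus $O(1/M)$ uniformly, and $\mathcal T[\Xi,G]$ is a bounded band matrix, so the averaging rule applies. For given $n$, only $O(\sqrt M)$ flow modes reach such an $m$. The sum is therefore at most $CN/\sqrt M$, and Gronwall's inequality gives $\E R\le C_T/\sqrt M+o(1)$.

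Up to stopping, $(A,N)$ hence satisfies the integral form of Eq.~(\ref{ode}) with mean error $C_T/\sqrt M+o(1)$. The right side of Eq.~(\ref{ode}) is Lipschitz on bounded sets, uniformly in $M$. Applying Gronwall's inequality once more, and letting $\sigma\to0$ and then $U_0\to\infty$, proves Eq.~(\ref{conv}).

Both results concern the envelope model in a finite container with a nondegenerate critical mode. The first describes small solutions over infinite times. The second holds at any distance from onset, over finite slow times, with $\sigma\to0$ taken before $M\to\infty$. We have not fitted the data of Refs.~\cite{Falcon,CFR}. That would require the spectrum of the flow, and any second-order frequency shift omitted by the model would have to be included in $\nu_2$.

In summary, a random flow raises the threshold by scattering waves out of the amplified mode, and it creates a cubic term by detuning that mode. Conservation of wave action and the large number of flow modes keep intermittency confined close to onset, which makes the exponent 1/2 visible. Equation~(\ref{curve}) predicts that the flow displaces the quintic bifurcation without destroying it. Retuning the forcing to $\nu_2=-\Omega$ should restore the exponent 1/4 at the raised threshold $\mu+\sigma^2\alpha$, and retuning further should make the onset subcritical.

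\end{document}
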